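\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ol}{\overline}
\newcommand{\oh}{\mathrm{oh}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\MIN}{\operatorname{MIN}}
\newcommand{\MAX}{\operatorname{MAX}}
\newcommand{\ri}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title[Two-sided commuting dilation constants]{Sharp asymptotics for two-sided commuting dilation constants}
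\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a $d$-dimensional normed space $E$, let $\alpha(E)$ be the least scale at which every contractive map from $E$ to operators is a two-sided compression of one with commuting normal range. This is Paulsen's constant, which compares the minimal and maximal operator space structures on $E$. Paulsen showed in 1992 that $\alpha(E)\geq \sqrt d/2$ and that $\sqrt{d/2}\leq\alpha(\ell_1^d)\leq\sqrt{d-1}$. We prove that both lower bounds are asymptotically sharp: the infimum of $\alpha(E)$ over all $E$ is $(1+o(1))\sqrt d/2$, and $\alpha(\ell_1^d)=\sqrt{d/2}+o(1)$. We also find the asymptotics for every Schatten class. For the one-sided universal commuting dilation constant, we improve Thompson's bound $C_d^2\leq 2d-\log d+O(1)$ to $C_d^2\leq 2d-cd^{2/3}$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

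Any finite family of operators is a compression of a commuting family of normal operators, provided that the norms are allowed to grow. The least possible growth measures how far the family is from being classical. Computing it is a basic problem about matrix convex sets \cite{DDSS,PSS}.

For $d$-tuples of contractions, the optimal factor is the universal commuting dilation constant $C_d$. Passer proved that $C_d\leq\sqrt{2d}$ \cite{Passer}, and lower bounds were obtained from noncommutative tori in \cite{GPSS,GS}. Thompson \cite{Thompson} recently located $C_2$ to within two percent and showed that
\[
    C_d^2\leq 2d-\log d+O(1).
\]
Dhang and Mukherjee then sharpened the estimate for pairs to $C_2\leq\pi/2$ \cite{DM}.

The same question can be asked for any norm. Given $E=(\bC^d,\|\cdot\|)$, call a $d$-tuple of operators $T$ an \emph{$E$-contraction} if $\|\sum_jx_jT_j\|\leq\|x\|$ for all $x\in E$. Let $\alpha(E)$ be the least constant $\kappa$ such that every $E$-contraction has the form
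\begin{equation}\label{eq:def}
    T_j=\kappa\,V^*N_jW,\qquad j=1,\ldots,d,
\end{equation}
where $V,W$ are isometries and $N$ is an $E$-contraction of commuting normal operators. Let $C(E)$ be the least constant when we require $V=W$. An $\ell_1^d$-contraction is just a $d$-tuple of contractions, so $C_d=C(\ell_1^d)$.

The two-sided constant $\alpha(E)$ is the older of the two. It equals the completely bounded norm of the identity map $\MIN(E)\to\MAX(E)$, and Paulsen introduced it in this form to measure the gap between contractive and completely contractive representations of function algebras \cite{Paulsen92}. It continues to be studied and applied in that role \cite{MR,Ray}. Paulsen's estimates
\begin{equation}\label{eq:paulsen}
    \alpha(E)\geq\frac{\sqrt d}{2}\qquad\text{and}\qquad \sqrt{\frac d2}\leq\alpha(\ell_1^d)\leq\sqrt{d-1}\quad(d\geq2)
\end{equation}
are standard; see \cite[Chapter 14]{Paulsen02} and \cite[Chapter 3]{Pisier03}. They leave a factor of $2$ undetermined in the least value of $\alpha(E)$, and a factor of $\sqrt2$ for tuples of contractions. We know of no earlier improvement to either factor. Our main result removes the first, and it settles the one-sided extremal problem at the same time.

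\begin{theoremx}\label{t:a}
As $E$ ranges over the complex normed spaces of dimension $d$, we have
\[
    \inf_E\alpha(E)=\frac{\sqrt d}{2}+O(d^{9/20})\qquad\text{and}\qquad \inf_EC(E)=\sqrt d+O(d^{9/20}).
\]
\end{theoremx}

The spaces that achieve this are the mixed norm spaces $\ell_1^m(\ell_\infty^k)$ with $k$ much larger than $m$. The proof rests on a refinement of Haagerup's Cauchy--Schwarz inequality. When one of the two tuples is bounded on a large torus, the inequality improves by a factor of $\sqrt2$, up to an error carried by individual coordinates (Proposition \ref{p:main}). The space is chosen so that this gain occurs twice, once in $E$ and once in $E^*$, with both errors negligible.

We also remove the second factor in \eqref{eq:paulsen}, and we treat the Schatten classes $S_p^m$ of $m\times m$ matrices.

\begin{theoremx}\label{t:b}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
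    \item For every $d\geq1$, we have $\sqrt{d/2}\leq\alpha(\ell_1^d)\leq d/\sqrt{2d-1}$. In particular, $\alpha(\ell_1^d)-\sqrt{d/2}\to0$.
    \item Uniformly for $1\leq p\leq\infty$, we have $\alpha(S_p^m)=\bigl(\frac12+O(m^{-1/8})\bigr)m^{2-|1/p-1/2|}$.
\end{enumerate}
\end{theoremx}

Statement (i) determines, up to an additive error that tends to zero, the best constant in the matrix von Neumann inequality for linear forms on the polydisc. Indeed, it says that
\[
    \Bigl\|\sum_{j=1}^dA_j\otimes T_j\Bigr\|\leq\frac{d}{\sqrt{2d-1}}\,\max_{z\in\bT^d}\Bigl\|\sum_{j=1}^dz_jA_j\Bigr\|
\]
for all matrices $A_j$ and contractions $T_j$.

Finally, we return to $C_d$ and replace the logarithmic saving of \cite{Thompson} by a power of $d$.

\begin{theoremx}\label{t:c}
There is $c>0$ such that $C_d^2\leq 2d-cd^{2/3}$ for every $d\geq1$.
\end{theoremx}

Thus $\sqrt{2d}-C_d$ is unbounded, whereas the earlier saving in $C_d$ tends to zero. Unlike Theorems \ref{t:a} and \ref{t:b}, this estimate comes with no matching lower bound. We do not claim that the exponent $2/3$ is optimal, and we do not determine $C_2$.

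The paper is arranged as follows. Section \ref{s:prelim} collects the facts that we quote. Subsection \ref{ss:contractions} proves Theorem \ref{t:b}(i) by an explicit dilation, and Subsection \ref{ss:norms} proves Theorems \ref{t:a} and \ref{t:b}(ii). Section \ref{s:one-sided} proves Theorem \ref{t:c}. Appendix \ref{s:lower} recalls the known lower bounds, and Appendix \ref{s:commutators} contains a commutator estimate needed in Section \ref{s:one-sided}.

\section{Preliminaries}\label{s:prelim}

We give $\bM_n$ the inner product $\langle x,y\rangle=\tr(xy^*)$ and the Hilbert--Schmidt norm $\|\cdot\|_2$. For matrices $A_j,B_j\in\bM_n$, the norm of $\sum_jA_j\otimes\ol{B_j}$ is the norm of the map $x\mapsto\sum_jA_jxB_j^*$ on this Hilbert space. The dual space $E^*$ is identified with $\bC^d$ through the pairing $\sum_jx_jy_j$. Tori and finite sets carry their uniform probability measures.

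We use two standard theorems on completely bounded maps \cite[Theorems 8.2 and 8.4]{Paulsen02}. Let $\Phi$ be a completely bounded map from a subspace of a unital $\mathrm{C}^*$-algebra into $B(\H)$. First, by Wittstock's theorem, $\Phi$ extends to the whole algebra with the same completely bounded norm. Second, $\Phi=\|\Phi\|_{\cb}V^*\pi(\cdot)W$ for a unital $*$-representation $\pi$ and isometries $V,W$.

The operator space $\MIN(E)$ is the copy of $E$ inside the continuous functions on the unit ball of $E^*$. The unit ball of $\bM_n(\MIN(E))$ consists of the $E^*$-contractions in $\bM_n^d$. By the theorems above, a tuple $T$ has the form \eqref{eq:def} exactly when $x\mapsto\sum_jx_jT_j$ has completely bounded norm at most $\kappa$ on $\MIN(E)$. Compressing $T$ to finite-dimensional subspaces, we obtain Paulsen's formula
\begin{equation}\label{eq:dual}
    \alpha(E)=\sup\Bigl\|\sum_jA_j\otimes B_j\Bigr\|,
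\end{equation}
where $A$ ranges over matrix $E^*$-contractions and $B$ over matrix $E$-contractions. In particular, $\alpha(E)=\alpha(E^*)$.

The two constants are invariant under linear changes of coordinates, and
\begin{equation}\label{eq:compare}
    \alpha(E)\leq C(E)\leq2\alpha(E).
\end{equation}
For the second inequality, take $N,V,W$ as in \eqref{eq:def}, with $N$ acting on $\K$. The multiplication operators $N_j'=\ol\zeta N_j$ on $L^2(\bT;\K)$ form a commuting normal $E$-contraction. The map $(Jx)(\zeta)=(Vx+\zeta Wx)/\sqrt2$ is an isometry, and $J^*N_j'J=\frac12V^*N_jW$.

For a $k$-tuple of matrices $B$, set
\[
    \|B\|_{\oh}=\Bigl\|\sum_jB_j\otimes\ol{B_j}\Bigr\|^{1/2}.
\]
These are the matrix norms of Pisier's operator space $OH_k$, and Haagerup's Cauchy--Schwarz inequality states that
\begin{equation}\label{eq:cs}
    \Bigl\|\sum_jA_j\otimes B_j\Bigr\|\leq\|A\|_{\oh}\|B\|_{\oh};
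\end{equation}
see \cite{Pisier96} or \cite[Chapter 7]{Pisier03}. Equality holds for $A=\ol B$. Hence the map $e_j\mapsto B_j$ has completely bounded norm $\|B\|_{\oh}$ on $OH_k$. The norm $\|B\|_{\oh}$ is unchanged by complex conjugation, and by multiplying all entries on either side by a fixed unitary. Its square is subadditive under concatenation of tuples.

\section{The two-sided commuting dilation constant}\label{s:two-sided}

\subsection{Tuples of contractions}\label{ss:contractions}

For unitaries, the gain of $\sqrt2$ comes from an exact fourth moment identity. Fourth moments of Steinhaus sums play a similar part in the work of Haagerup and Musat on Khintchine inequalities \cite{HM}.

\begin{theorem}\label{t:l1}
Let $T_1,\ldots,T_d\in B(\H)$ be contractions. There are commuting unitaries $N_1,\ldots,N_d$ on a Hilbert space $\K$ and isometries $V,W:\H\to\K$ such that
\[
    T_j=\frac{d}{\sqrt{2d-1}}\,V^*N_jW,\qquad j=1,\ldots,d.
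\]
\end{theorem}

\begin{proof}
The Halmos dilations of the $T_j$ are unitaries on $\H\oplus\H$, so we may assume that each $T_j$ is unitary. For $z\in\bT^d$, put $U(z)=\sum_j\ol{z_j}T_j$. The mean of $z_j\ol{z_a}z_b\ol{z_c}$ vanishes unless $(a,c)=(j,b)$ or $(a,c)=(b,j)$. There are $2d-1$ such triples $(a,b,c)$, and $T_aT_b^*T_c=T_j$ for each of them. Therefore
\[
    \bE(z_jUU^*U)=(2d-1)T_j.
\]
Multiplying by $T_j^*$ on the right and summing gives $\bE(UU^*UU^*)=d(2d-1)I$. Also, $\bE(U^*U)=dI$. Thus
\[
    (Vx)(z)=\frac{U(z)U(z)^*x}{\sqrt{d(2d-1)}}\qquad\text{and}\qquad(Wx)(z)=\frac{U(z)x}{\sqrt d}
\]
define isometries into $\K=L^2(\bT^d;\H)$. If $N_j$ is multiplication by $z_j$, then $V^*N_jW=\frac{\sqrt{2d-1}}{d}T_j$.
\end{proof}

Together with Proposition \ref{p:lower}(ii), this proves Theorem \ref{t:b}(i).

\subsection{Arbitrary norms}\label{ss:norms}

For a general norm, neither tuple in \eqref{eq:dual} can be taken to be unitary. We replace the moment identity by a pair of operator inequalities. They apply to families $A_{ij}\in\bM_n$, indexed by $1\leq i\leq m$ and $1\leq j\leq k$, that satisfy
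\begin{equation}\label{eq:hyp}
    \Bigl\|\sum_{i=1}^mz_iA_{i\omega_i}\Bigr\|\leq\frac1{\sqrt k}\qquad\text{for all }z\in\bT^m,\ \omega\in\{1,\ldots,k\}^m.
\end{equation}
For such a family, we write
\[
    R_i=\sum_jA_{ij}A_{ij}^*,\qquad Q_i=\sum_jA_{ij}^*A_{ij},\qquad R=\sum_iR_i,\qquad Q=\sum_iQ_i,
\]
and $D_{ij}=RA_{ij}+A_{ij}Q$.

\begin{lemma}\label{l:cubic}
If \eqref{eq:hyp} holds, then $R\leq I$, $Q\leq I$, and
\begin{align}
    \sum_{i,j}(D_{ij}-A_{ij}Q_i)(D_{ij}-A_{ij}Q_i)^*&\leq R,\label{eq:row}\\
    \sum_{i,j}(D_{ij}-R_iA_{ij})^*(D_{ij}-R_iA_{ij})&\leq Q.\label{eq:col}
\end{align}
\end{lemma}

\begin{proof}
On $\Omega=\bT^m\times\{1,\ldots,k\}^m$, let $X_i=\sqrt kA_{i\omega_i}$ and $X=\sum_iz_iX_i$. Then $\|X\|\leq1$ everywhere, so $R=\bE(XX^*)\leq I$.

We regard $X$ as a multiplication operator on $L^2(\Omega;\bC^n)$. Let $P_1$ be the orthogonal projection onto the functions of the form $\sum_i\ol{z_i}f_i(\omega_i)$. Let $P_2$ be the orthogonal projection onto the span of the constants and the functions $z_l\ol{z_i}f(\omega)$ with $l\neq i$. Then $S=P_2XP_1$ is a contraction. For a constant function $x$, we have
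\[
    S^*x=\sum_i\ol{z_i}X_i^*x\qquad\text{and}\qquad SS^*x=Rx+\sum_{l\neq i}z_l\ol{z_i}X_lX_i^*x.
\]
We apply $S^*$ once more. For $l\neq i$, the projection $P_1$ annihilates $\ol{z_p}z_l\ol{z_i}X_p^*X_lX_i^*x$ unless $p=l$. In that case it averages over $\omega_l$ and returns $\ol{z_i}Q_lX_i^*x$. Hence
\[
    S^*SS^*x=\sum_i\ol{z_i}\bigl(X_i^*R+(Q-Q_i)X_i^*\bigr)x.
\]
Taking norms, we find that
\[
    \sum_{i,j}\|(D_{ij}-A_{ij}Q_i)^*x\|^2=\|S^*SS^*x\|^2\leq\|S^*x\|^2=\langle Rx,x\rangle,
\]
which is \eqref{eq:row}. The family $(A_{ij}^*)$ also satisfies \eqref{eq:hyp}, and this gives $Q\leq I$ and \eqref{eq:col}.
\end{proof}

Apart from the terms $A_{ij}Q_i$ and $R_iA_{ij}$, the lemma says that $D$ obeys the same row and column bounds as $A$. We exploit this by interpolating between rows and columns, as in Pisier's description of $OH$ \cite{Pisier96}.

\begin{proposition}\label{p:main}
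Suppose that $(A_{ij})$ satisfies \eqref{eq:hyp}, and let $(B_{ij})$ be any family of matrices of a common size with the same indices. Put $\beta=\|B\|_{\oh}$ and $\beta_0=\max_i\|(B_{ij})_j\|_{\oh}$. Then
\[
    \Bigl\|\sum_{i,j}A_{ij}\otimes B_{ij}\Bigr\|^2\leq\frac12\,\beta\,\bigl(\beta+m^{1/4}\beta_0\bigr).
\]
\end{proposition}

\begin{proof}
After padding with zeros and conjugating $B$, it suffices to estimate the norm $v$ of the map $\Psi(x)=\sum_{i,j}A_{ij}xB_{ij}^*$ on $(\bM_n,\|\cdot\|_2)$. Assume that $v>0$, and choose unit vectors $x,y$ with $\Psi(x)=vy$ and $\Psi^*(y)=vx$. Write $x=gU$ and $y=hU'$, where $g,h\geq0$ and $U,U'$ are unitary. Replacing $B_{ij}$ by $U'B_{ij}U^*$, we obtain
\begin{equation}\label{eq:singular}
    \sum_{i,j}A_{ij}gB_{ij}^*=vh,\qquad\sum_{i,j}B_{ij}^*hA_{ij}=vg,\qquad\|g\|_2=\|h\|_2=1.
\end{equation}
Set $r=\tr(hRh)$ and $q=\tr(gQg)$. For $F=A$ and $F=D$, consider
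\[
    f_F(\zeta)=\sum_{i,j}\tr\bigl(h^{1/2+\zeta}F_{ij}\,g^{3/2-\zeta}B_{ij}^*\bigr),\qquad0\leq\re\zeta\leq1.
\]
These functions are bounded and analytic, and \eqref{eq:singular} gives
\begin{equation}\label{eq:middle}
    f_A(1/2)=v\qquad\text{and}\qquad f_D(1/2)=v(r+q).
\end{equation}

We now estimate them on the boundary of the strip. Fix a real number $t$ and let $Y_{ij}=h^{1/2-\ri t}B_{ij}g^{1/2+\ri t}$. Then
\[
    f_F(1+\ri t)=\sum_{i,j}\langle hF_{ij},Y_{ij}\rangle,\qquad f_F(\ri t)=\sum_{i,j}\langle F_{ij}g,Y_{ij}\rangle,
\]
and $\sum_{i,j}\|Y_{ij}\|_2^2=\langle\sum_{i,j}B_{ij}gB_{ij}^*,h\rangle\leq\beta^2$. It follows that
\begin{equation}\label{eq:fA}
    |f_A(1+\ri t)|\leq\sqrt r\,\beta\qquad\text{and}\qquad|f_A(\ri t)|\leq\sqrt q\,\beta.
\end{equation}

To treat $f_D$, put $K_i=g^{1/2+\ri t}Q_i^2g^{1/2-\ri t}\geq0$. Since $\sum_iQ_i^2\leq Q\leq I$, we have $\sum_iK_i\leq g$. Inner products of positive matrices are non-negative, so
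\[
    \sum_i\|K_i\|_2^2\leq\Bigl\|\sum_iK_i\Bigr\|_2^2\leq1.
\]
Consequently,
\[
    \sum_{i,j}\|Y_{ij}Q_i\|_2^2=\sum_i\Bigl\langle\sum_jB_{ij}K_iB_{ij}^*,h\Bigr\rangle\leq\beta_0^2\sum_i\|K_i\|_2\leq\sqrt m\,\beta_0^2.
\]
In the same way, $\sum_{i,j}\|R_iY_{ij}\|_2^2\leq\sqrt m\,\beta_0^2$. Now write
\begin{align*}
    f_D(1+\ri t)&=\sum_{i,j}\langle h(D_{ij}-A_{ij}Q_i),Y_{ij}\rangle+\sum_{i,j}\langle hA_{ij},Y_{ij}Q_i\rangle,\\
    f_D(\ri t)&=\sum_{i,j}\langle(D_{ij}-R_iA_{ij})g,Y_{ij}\rangle+\sum_{i,j}\langle A_{ij}g,R_iY_{ij}\rangle.
\end{align*}
By Lemma \ref{l:cubic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:fD}
    |f_D(1+\ri t)|\leq\sqrt r\,(\beta+m^{1/4}\beta_0),\qquad|f_D(\ri t)|\leq\sqrt q\,(\beta+m^{1/4}\beta_0).
\end{equation}

The three lines theorem, applied with \eqref{eq:middle}, \eqref{eq:fA} and \eqref{eq:fD}, yields
\[
    v\leq(rq)^{1/4}\beta\qquad\text{and}\qquad v(r+q)\leq(rq)^{1/4}(\beta+m^{1/4}\beta_0).
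\]
In particular, $rq>0$. Multiplying the two inequalities and using $r+q\geq2\sqrt{rq}$ completes the proof.
\end{proof}

To use this gain on both sides of \eqref{eq:dual}, we first convert it into a decomposition.

\begin{proposition}\label{p:split}
Let $B\in\bM_n^k$ be an $\ell_\infty^k$-contraction and let $0<\delta\leq1$. Then $B=B'+B''$, where $\|B'\|_{\oh}^2\leq(1+\delta)/2$ and
\[
    \Bigl\|\sum_jA_j\otimes B_j''\Bigr\|\leq\frac{k^{1/4}}{\delta}\max_j\|A_j\|
\]
for every $k$-tuple of matrices $A$.
\end{proposition}

\begin{proof}
Put $\mu=k^{1/4}/\delta$ and $\theta=\sqrt{(1+\delta)/2}\leq1$. The tuple $B$ satisfies \eqref{eq:hyp} when viewed as $k$ blocks of size one. By Proposition \ref{p:main}, with the roles of $A$ and $B$ exchanged,
\[
    \Bigl\|\sum_jA_j\otimes B_j\Bigr\|\leq\theta\max\Bigl\{\|A\|_{\oh},\ \mu\max_j\|A_j\|\Bigr\}.
\]
In other words, the map $(x,\mu x)\mapsto\sum_jx_jB_j$ has completely bounded norm at most $\theta$ on a subspace of $OH_k\oplus_\infty\MIN(\ell_\infty^k)$. By Wittstock's theorem, it has an extension $\Phi$ to the direct sum with $\|\Phi\|_{\cb}\leq\theta$. The tuples $B_j'=\Phi(e_j,0)$ and $B_j''=\mu\Phi(0,e_j)$ have the required properties.
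\end{proof}

Let $\ell_1^m(\ell_\infty^k)$ denote $\bC^{mk}$ with the norm $\sum_i\max_j|x_{ij}|$.

\begin{theorem}\label{t:mixed}
For all positive integers $m$ and $k$, we have
\[
    \alpha\bigl(\ell_1^m(\ell_\infty^k)\bigr)\leq\frac{1+m^{-1/4}}{2}\sqrt{mk}+m^{5/4}k^{1/4}.
\]
\end{theorem}

\begin{proof}
Let $A$ and $B$ be as in \eqref{eq:dual} for $E=\ell_1^m(\ell_\infty^k)$, and put $\delta=m^{-1/4}$. The dual norm is $\max_i\sum_j|y_{ij}|$. Hence $\|A_{ij}\|\leq1$, and $A/\sqrt k$ satisfies \eqref{eq:hyp}.

For each $i$, the block $(B_{ij})_j$ is an $\ell_\infty^k$-contraction. Applying Proposition \ref{p:split} to every block gives $B=B'+B''$, where
\[
    \Bigl\|\sum_{i,j}A_{ij}\otimes B_{ij}''\Bigr\|\leq\frac{mk^{1/4}}{\delta}=m^{5/4}k^{1/4}.
\]
For the family $B'$, the quantities in Proposition \ref{p:main} satisfy $\beta_0^2\leq(1+\delta)/2$ and $\beta^2\leq m(1+\delta)/2$. That proposition then gives
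\[
    \frac1k\Bigl\|\sum_{i,j}A_{ij}\otimes B_{ij}'\Bigr\|^2\leq\frac{1+\delta}{4}\sqrt m\,\bigl(\sqrt m+m^{1/4}\bigr)=\frac{(1+\delta)^2}{4}\,m.
\]
The result follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:a}]
Let $m=\lceil d^{1/5}\rceil$ and $k=m^4$, and let $E$ be the span of any $d$ coordinate vectors in $\ell_1^m(\ell_\infty^k)$. Coordinate projections are contractive on this mixed norm space and on its dual. So the tuples in \eqref{eq:dual} may be extended by zeros, and Theorem \ref{t:mixed} gives
\[
    \alpha(E)\leq\tfrac12m^{5/2}+\tfrac32m^{9/4}=\tfrac12\sqrt d+O(d^{9/20}).
\]
By \eqref{eq:compare}, we also have $C(E)\leq\sqrt d+O(d^{9/20})$. The matching lower bounds are in Proposition \ref{p:lower}(i).
\end{proof}

The same two propositions prove Theorem \ref{t:b}(ii).

\begin{corollary}\label{c:schatten}
Uniformly for $1\leq p\leq\infty$, we have
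\[
    \alpha(S_p^m)=\Bigl(\frac12+O(m^{-1/8})\Bigr)m^{2-|1/p-1/2|}.
\]
\end{corollary}

\begin{proof}
By duality, we may assume that $p\leq2$. Let $p'$ be the conjugate exponent, so that $2-|1/p-1/2|=3/2+1/p'$. Since $\|x\|_2\leq\|x\|_p\leq m^{1/p-1/2}\|x\|_2$, the lower bound follows from Proposition \ref{p:lower}(i).

Let $A$ and $B$ be as in \eqref{eq:dual}, indexed by the matrix units. Fix $i$ and put $\beta=\|(B_{ij})_j\|_{\oh}$. We have $\|B_{ij}\|\leq1$ and $\|\sum_jz_jB_{ij}\|\leq\sqrt m$ for $z\in\bT^m$. Apply Proposition \ref{p:main}, with blocks of size one, to $(B_{ij}/\sqrt m)_j$ and $(\ol{B_{ij}})_j$. This gives $2\beta^4/m\leq\beta(\beta+m^{1/4})$, and so $\beta^2\leq\frac m2(1+2m^{-1/4})$. Summing over $i$, we obtain
\[
    \|B\|_{\oh}^2\leq\tfrac12m^2(1+2m^{-1/4}).
\]

For each residue $l$ modulo $m$, the tuple $(m^{-1/p'}A_{i,i+l})_i$ is an $\ell_\infty^m$-contraction. Split each of these $m$ tuples by Proposition \ref{p:split} with $\delta=m^{-1/8}$. Then $m^{-1/p'}A=A'+A''$, where
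\[
    \|A'\|_{\oh}^2\leq\tfrac12m(1+m^{-1/8})\qquad\text{and}\qquad\Bigl\|\sum_{i,j}A_{ij}''\otimes B_{ij}\Bigr\|\leq m^{11/8}.
\]
By \eqref{eq:cs}, we conclude that $\|\sum_{i,j}A_{ij}\otimes B_{ij}\|\leq m^{1/p'}\bigl(\frac12m^{3/2}+O(m^{11/8})\bigr)$.
\end{proof}

\section{The universal commuting dilation constant}\label{s:one-sided}

We call the elements of $\{\pm1,\ldots,\pm d\}$ \emph{letters}. For a $d$-tuple $A$ and a point $z\in\bT^d$, we write $A_{-j}=A_j^*$ and $z_{-j}=\ol{z_j}$, and we set $A(z)=\sum_sz_sA_s$, where $s$ runs over the letters. We start from the standard dual estimate
\begin{equation}\label{eq:Cd}
    C_d\leq\sup\Bigl\|\sum_sA_s\otimes\ol{U_s}\Bigr\|,
\end{equation}
where $A$ is a tuple of matrices with $\|A(z)\|\leq1$ on $\bT^d$ and $U$ is a tuple of unitary matrices; compare \cite[Proposition 2.13]{DM}.

To verify \eqref{eq:Cd}, let $\kappa$ be the supremum and let $T$ be a tuple of contractions. Compression and the Halmos dilation show that $\|\sum_sA_s\otimes T_s\|\leq\kappa$ for every $A$ as above. A strictly positive matrix over $\operatorname{span}\{1,z_j,\ol{z_j}\}$ is congruent to one of the form $I+A(z)$, and replacing $z$ by $-z$ shows that $\|A(z)\|\leq1$. Thus the unital self-adjoint map $z_j\mapsto T_j/\kappa$ is completely positive. The theorems of Arveson and Stinespring now provide the dilation.

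Fix $A$ and $U$ as in \eqref{eq:Cd}, padded to have the same size. Let $v$ be the norm of the self-adjoint map $x\mapsto\sum_sA_sxU_s^*$. Replacing $A$ by $-A$ if necessary, we may assume that $v$ is an eigenvalue. Take the polar decomposition of a unit eigenvector and conjugate $U$ by its unitary part. This produces $h\geq0$ with
\begin{equation}\label{eq:h}
    \|h\|_2=1\qquad\text{and}\qquad\sum_s\langle A_sh,hU_s\rangle=v.
\end{equation}
We use the notation
\[
    a_s=\sqrt{2d}\,A_s,\qquad x_s=hU_s,\qquad\Delta=I-\sum_sA_s^*A_s,\qquad\eta=1-\frac{v^2}{2d}.
\]

If $\eta$ is small, then the $U_s$ nearly anticommute, so their squares nearly commute. The next lemma makes this precise. Its proof is in Appendix \ref{s:commutators}.

\begin{lemma}\label{l:commutators}
We have $0\leq\tr(h\Delta h)\leq\eta$. Moreover, if $\varepsilon=\max\{\sqrt{2\eta},d^{-1/2}\}$ and $s,t_1,\ldots,t_l$ are independent uniform letters, then the following statements hold.
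\begin{enumerate}[{\rm (i)}]
    \item We have $\bE\|a_sh\|_2^2\leq1$ and $\bE\|a_sh-x_s\|_2^2\leq\varepsilon^2$.
    \item For $G=U_{t_1}^2\cdots U_{t_l}^2$, we have $\bE\|Gx_s-x_sG\|_2^2\leq256\,l\varepsilon^2$.
\end{enumerate}
\end{lemma}

We now use long products of the squares to test the inequality $A(z)^2\leq I$.

\begin{theorem}\label{t:one-sided}
If $d\geq10^6$, then $C_d^2\leq2d-2\cdot10^{-4}d^{2/3}$.
\end{theorem}

\begin{proof}
By \eqref{eq:Cd}, it suffices to show that $\eta\geq10^{-4}d^{-1/3}$. Averaging $A(z)^2\leq I$ over all changes of sign of the coordinates of $z$ gives
\begin{equation}\label{eq:coarse}
    \sum_sz_s^2A_s^2\leq\Delta,\qquad z\in\bT^d.
\end{equation}

Let $L=\lceil d^{1/3}\rceil-1$. Call a set $J$ of letters \emph{admissible} if its elements have distinct absolute values. There are $n_l=2^l\binom dl$ admissible sets of size $l$, and the functions $\chi_J(z)=\prod_{s\in J}z_s^2$ are orthonormal. Choose a linear order on $\{1,\ldots,d\}$ uniformly at random. Let $G_J$ be the product of the unitaries $U_s^2$ for $s\in J$, arranged by absolute value in this order. Define
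\[
    \varphi(z)=n_L^{-1/2}\sum_{|J|=L}\chi_J(z)\,hG_J+n_{L+1}^{-1/2}\sum_{|J|=L+1}\chi_J(z)\,hG_J,
\]
where the sums run over admissible sets.

We apply both sides of \eqref{eq:coarse} to $\varphi(z)$, pair with $\varphi(z)$, and average over $z$ and the order. The right side gives $2\tr(h\Delta h)\leq2\eta$. On the left, the surviving terms are indexed by the pairs $(J,s)$ with $|J|=L$ and $J\cup\{s\}$ admissible of size $L+1$, together with their complex conjugates. The number of these pairs is $2(d-L)n_L=(L+1)n_{L+1}$. Choosing such a pair uniformly at random, we obtain
\begin{equation}\label{eq:test}
    \eta\geq\frac{\sqrt{2(L+1)(d-L)}}{2d}\,\rho,\qquad\rho=\re\bE\langle a_shG_J,\,a_{-s}hG_{J\cup\{s\}}\rangle.
\end{equation}

It remains to bound $\rho$ from below. Write $G_J=GG'$ and $G_{J\cup\{s\}}=GU_s^2G'$, where $G=U_{t_1}^2\cdots U_{t_l}^2$ collects the letters that precede $s$. The letter $s$ is uniformly distributed, so Lemma \ref{l:commutators}(i) gives
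\[
    \rho\geq\re\bE\langle x_sG,\,x_{-s}GU_s^2\rangle-2\varepsilon=1-\tfrac12\bE\|x_sG-x_{-s}GU_s^2\|_2^2-2\varepsilon.
\]
Since $x_s=x_{-s}U_s^2$, we have
\[
    x_sG-x_{-s}GU_s^2=(x_sG-Gx_s)+(Gx_{-s}-x_{-s}G)U_s^2.
\]
Given $l\leq L$, the sequence $(t_1,\ldots,t_l,s)$ is uniform among those with distinct absolute values. Independent letters have distinct absolute values with probability at least $1-L(L+1)/(2d)\geq\frac12$. By Lemma \ref{l:commutators}(ii), each of the two summands above therefore has mean square at most $512L\varepsilon^2$. Hence
\[
    \rho\geq1-1024L\varepsilon^2-2\varepsilon.
\]

Suppose that $\eta<10^{-4}d^{-1/3}$. As $d\geq10^6$, we have $\varepsilon^2\leq2\cdot10^{-4}d^{-1/3}$, and so $\rho\geq\frac12$. Since $L+1\geq d^{1/3}$ and $2(d-L)\geq d$, inequality \eqref{eq:test} gives $\eta\geq\frac14d^{-1/3}$. This is a contradiction.
\end{proof}

Thompson proved that $C_d<\sqrt{2d}$ for every $d$ \cite{Thompson}. This covers the finitely many remaining values of $d$, and Theorem \ref{t:c} follows.

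\appendix
\section{Optimality of Theorems \ref{t:a} and \ref{t:b}}\label{s:lower}

The estimates in this appendix are known. Those for $\alpha$ go back to Paulsen \cite{Paulsen92}, and anticommuting matrices are used in the same way for one-sided dilations in \cite{PSS}. We include the short proofs.

Let $c_1,\ldots,c_d$ be the creation operators on the exterior algebra of $\bC^d$. These are real matrices with $c_ic_j+c_jc_i=0$ and $c_ic_j^*+c_j^*c_i=\delta_{ij}I$. If $c(x)=\sum_jx_jc_j$ and $|x|$ is the Euclidean norm, then
\[
    \|c(x)\|=\|c(x)+c(x)^*\|=|x|.
\]

\begin{proposition}\label{p:lower}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
    \item If the norm of $E$ satisfies $|x|\leq\|x\|\leq\lambda|x|$, then $C(E)\geq d/\lambda$ and $\alpha(E)\geq d/(2\lambda)$. In particular, $C(E)\geq\sqrt d$ and $\alpha(E)\geq\sqrt d/2$ for every $E$ of dimension $d$.
    \item We have $\alpha(\ell_1^d)\geq\sqrt{d/2}$.
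\end{enumerate}
\end{proposition}

\begin{proof}
(i): The tuple $c$ is an $E$-contraction. Suppose that it is a compression of $\kappa N$, where $N$ is a commuting normal $E$-contraction. The joint spectrum of $N$ lies in the unit ball of $E^*$, and hence in the Euclidean ball of radius $\lambda$. Therefore
\[
    \Bigl\|\sum_j(c_j\otimes c_j+c_j^*\otimes c_j^*)\Bigr\|\leq\kappa\max_{|y|\leq\lambda}\|c(y)+c(y)^*\|=\kappa\lambda.
\]
The left side is at least $d$, because $x\mapsto\sum_j(c_jxc_j^*+c_j^*xc_j)$ sends $I$ to $dI$. Thus $C(E)\geq d/\lambda$, and \eqref{eq:compare} gives the bound on $\alpha(E)$. By John's theorem for complex spaces \cite{TJ}, one can always arrange $\lambda\leq\sqrt d$ by a change of coordinates.

(ii): The matrices $\gamma_j=c_j+c_j^*$ are real symmetric unitaries. For $\|y\|_\infty\leq1$, we have
\[
    \Bigl\|\sum_jy_j\gamma_j\Bigr\|\leq|\re y|+|\operatorname{Im}y|\leq\sqrt{2d}.
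\]
So we may take $A=\gamma/\sqrt{2d}$ and $B=\gamma$ in \eqref{eq:dual}. Since $\|\sum_j\gamma_j\otimes\gamma_j\|=d$, the claim follows.
\end{proof}

\section{Commutator estimates for Theorem \ref{t:one-sided}}\label{s:commutators}

We keep the notation of Section \ref{s:one-sided}. For a random matrix $Z$, write $[Z]=(\bE\|Z\|_2^2)^{1/2}$. The letters $s$ and $t$ are independent and uniform.

\begin{proof}[Proof of Lemma \ref{l:commutators}]
The mean of $I-A(z)^2\geq0$ over the torus is $\Delta$. Hence $\Delta\geq0$ and $\bE(a_s^*a_s)=I-\Delta\leq I$. Put $\gamma=v/\sqrt{2d}$, so that $\eta=1-\gamma^2$. By \eqref{eq:h}, we have $\gamma=\bE\langle a_sh,x_s\rangle$. Thus $\gamma^2\leq[a_sh]^2=1-\tr(h\Delta h)$, which proves the first assertion.

(i): We have just seen that $[a_sh]\leq1$. It follows that $[a_sh-x_s]^2\leq2-2\gamma\leq2\eta$.

(ii): We first show that $h$ nearly commutes with the unitaries. We have
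\[
    \gamma=\bE\langle h^{1/2}a_sh^{1/2},h^{1/2}U_sh^{1/2}\rangle\qquad\text{and}\qquad[h^{1/2}a_sh^{1/2}]^2=\bE\langle a_sh,ha_s\rangle\leq1.
\]
By the Cauchy--Schwarz inequality, $\bE\langle U_sh,hU_s\rangle\geq\gamma^2$. Therefore
\begin{equation}\label{eq:central}
    [U_sh-hU_s]\leq\sqrt{2\eta}\leq\varepsilon.
\end{equation}

Next, since $0\leq I-A(z)^2\leq I$, we have
\[
    \int_{\bT^d}\|(I-A(z)^2)h\|_2^2\,dz\leq\tr(h\Delta h)\leq\eta.
\]
For $t\neq\pm s$, the coefficient of $z_sz_t$ in $A(z)^2$ is $A_sA_t+A_tA_s$. Bessel's inequality gives
\[
    \bigl[1_{\{t\neq\pm s\}}(a_sa_t+a_ta_s)h\bigr]\leq\sqrt{2\eta}\leq\varepsilon.
\]
The identity
\[
    a_sa_th-hU_sU_t=a_s(a_th-x_t)+(a_sh-x_s)U_t,
\]
together with (i) and $\bE(a_s^*a_s)\leq I$, shows that $[a_sa_th-hU_sU_t]\leq2\varepsilon$. The event $t=\pm s$ has probability $1/d\leq\varepsilon^2$. Altogether,
\begin{equation}\label{eq:anti}
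    [h(U_sU_t+U_tU_s)]\leq\varepsilon+4\varepsilon+2\varepsilon=7\varepsilon.
\end{equation}

Now let
\[
    Z=U_tx_s+x_sU_t=(U_th-hU_t)U_s+h(U_tU_s+U_sU_t).
\]
By \eqref{eq:central} and \eqref{eq:anti}, we have $[Z]\leq8\varepsilon$. As $U_t^2x_s-x_sU_t^2=U_tZ-ZU_t$, it follows that $[U_t^2x_s-x_sU_t^2]\leq16\varepsilon$.

Finally, define $\Gamma(x)=\bE(U_t^2xU_t^{-2})$. This is a contraction for the Hilbert--Schmidt norm, and it is self-adjoint because $t$ and $-t$ have the same distribution. Since $1-u^l\leq l(1-u)$ for $-1\leq u\leq1$, the spectral theorem gives
\begin{align*}
    [Gx_s-x_sG]^2&=2\,\bE\langle(I-\Gamma^l)x_s,x_s\rangle\leq2l\,\bE\langle(I-\Gamma)x_s,x_s\rangle\\
    &=l\,[U_t^2x_s-x_sU_t^2]^2\leq256\,l\varepsilon^2.\qedhere
\end{align*}
\end{proof}

\end{document}
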